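\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\partial}
\newcommand{\D}{{\rm D}}

\title{Global hyperbolicity from the Lorentzian distance:\\ a short proof and the weakly distinguishing case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bykov and Minguzzi characterized the globally hyperbolic spacetimes, and recovered their manifold topology, through three properties of the Lorentzian distance. We give a short and elementary proof of their theorem. It rests on one observation: under future distinction, finitely many inequalities on the distance confine an event to any prescribed neighborhood. The identification of the topology and strong causality both follow at once. Limit curves, reflectivity, the causal ladder and the theory of Lorentzian metric spaces are not needed. In a separate section we show that weak distinction is enough, which answers a question of the same authors.
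\end{abstract}

\section{Introduction}

Global hyperbolicity is usually defined as strong causality together with compactness of the causal diamonds \cite{hawking73}. Both conditions refer to the manifold topology. In the metric approach to Lorentzian geometry of \cite{minguzzi22,bms25} the only datum is a two-point function, and the topology has to be deduced from it. A basic test for this approach is whether it returns the usual notions when applied to a spacetime.

Let $(M,g)$ be a spacetime and let $d\colon M\times M\to[0,\infty]$ be its Lorentzian distance. Thus $d(p,q)$ is the supremum of the lengths of the causal curves from $p$ to $q$, and is zero if there are none. We set $d_p:=d(p,\cdot)$ and $d^p:=d(\cdot,p)$. The purpose of this work is to give a simple proof of the following result \cite[Thm.~1]{bykov26}.

\begin{theorem}[Bykov and Minguzzi]\label{main}
For a spacetime $(M,g)$ with $g\in C^{1,1}$, global hyperbolicity is equivalent to the conjunction of these conditions:
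\begin{itemize}
\item[(i)] $d$ takes finite values;
\item[(ii)] for some topology $T$ on $M$, the function $d$ is $T\times T$-continuous and every chronological diamond $I(p,q)=\{d_p>0\}\cap\{d^q>0\}$ is relatively $T$-compact;
\item[(iii)] the map $p\mapsto d_p$ is injective (future $d$-distinction), or the map $p\mapsto d^p$ is injective (past $d$-distinction).
\end{itemize}
When they hold, any topology $T$ as in (ii) is the manifold topology, and the causal relation is
\begin{equation}\label{eqJ}
J=\{(p,q): d_p\ge d_q\}=\{(p,q): d^p\le d^q\}.
\end{equation}
\end{theorem}

The difficulty is that $T$ has no evident relation to the manifold topology. We show directly that it is finer. Enclose an event $x$ in a small ball. By future $d$-distinction, each point where the local past cone of $x$ meets the boundary sphere is farther than $x$ from some event $y$. By compactness, finitely many events $y_i$ serve for all these points. Now let $z$ lie slightly to the future of $x$. An event outside the ball can reach $z$ only by crossing the sphere near the past cone of $x$, so it too is farther than $x$, by a definite amount, from some $y_i$. Thus the distances to $z$ and to the $y_i$ confine $x$ to the ball.

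Conditions (i) and (ii), together with the injectivity of $p\mapsto(d_p,d^p)$, called \emph{weak $d$-distinction}, say that $(M,d)$ is a Lorentzian metric space \cite{bms25}. Bykov and Minguzzi asked whether weak $d$-distinction can replace (iii). With an additional geometric argument we show that it can.

\begin{theorem}\label{weak}
Let $(M,g)$, $g\in C^{1,1}$, be a weakly $d$-distinguishing spacetime. Let $T$ be a topology on $M$ for which all the functions $d_p,d^p\colon M\to[0,\infty]$ are continuous and the chronological diamonds are relatively compact. Then $(M,g)$ is globally hyperbolic and $T$ is the manifold topology.
\end{theorem}

Hence a spacetime is globally hyperbolic exactly when $(M,d)$ is a Lorentzian metric space.

The rest of this Introduction discusses earlier arguments and lists the standard facts that we use. Section~\ref{secmain} contains the whole proof of Theorem~\ref{main}. Section~\ref{secweak} proves Theorem~\ref{weak} and plays no role in that proof.

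Our conventions are the following. A spacetime is a connected, Hausdorff, second countable, time-oriented Lorentzian manifold, with $C^{1,1}$ metric of signature $(-,+,\dots,+)$. Causal curves are future-directed. The chronological relation is denoted by $I$ or $\ll$, and the reflexive causal relation by $J$ or $\le$. Topological terms without the prefix $T$ refer to the manifold topology. Of a relatively $T$-compact set we use only that it lies in a $T$-compact set. A set $W$ is \emph{causally convex} if $p\le q\le r$ and $p,r\in W$ imply $q\in W$. \emph{Strong causality} means that every event has arbitrarily small causally convex open neighborhoods. We write $U\Subset N$ if $U$ is open and $\overline U$ is a compact subset of $N$.

\subsection{Available arguments}

The only earlier proof of Theorem~\ref{main} known to us is the original one \cite[Thms.~14 and 20]{bykov26}. It first uses the theory of Lorentzian metric spaces \cite{bms25} to show that $T$ is Polish and to obtain a $T$-closed order. Reflectivity is then proved by comparing $T$-limits with the curves given by the limit curve theorem. This yields causal continuity, and strong causality follows through the causal ladder. Finally, $T$ is identified with the Alexandrov topology by \cite[Prop.~1.6]{minguzzi22}, and global hyperbolicity is obtained from \cite[Cor.~3.3]{minguzzi09}. Lemma~\ref{key} below replaces everything up to strong causality, and the remaining steps are short enough to be proved in full.

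Our ingredients have precedents. A sublevel set of the distance is used at the end of the proof of \cite[Thm.~20]{bykov26} to show that an event on a limit curve has the same past as the initial point of the curve. That step is the closest antecedent of Lemma~\ref{key}. Examining where causal curves cross the boundary of a small neighborhood is a classical device \cite{penrose72,hawking73}. Minguzzi recently applied it, with the Sorkin--Woolgar relation, to characterize global hyperbolicity by order completeness \cite[Thm.~3.1]{minguzzi26}. His characterizations pass through a criterion of Penrose and the theory of domains of dependence, which we do not need. The use of compactness to identify two comparable topologies is also the idea behind \cite[Prop.~1.6]{minguzzi22}.

\subsection{Standard facts}

The proof of Theorem~\ref{main} uses only the following facts, for which see \cite{hawking73,beem96,minguzzi19} and, for $C^{1,1}$ metrics, \cite{minguzzi15,minguzzi17}.
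\begin{itemize}
\item[(A)] The relation $I=\{d>0\}$ is open, and $p\in\overline{I^\pm(p)}$ for every $p$. In particular, the chronological diamonds form an open cover of $M$. If $p\le q$, then $d_p\ge d_q$ and $d^p\le d^q$.
\item[(B)] The function $d$ is lower semi-continuous.
\item[(C)] Every event has arbitrarily small convex normal neighborhoods $N$. The causal relation $\le_N$ of $(N,g|_N)$ is a partial order, and it is closed in $N\times N$.
\item[(D)] In a globally hyperbolic spacetime, $d$ is finite and continuous and $J$ is closed.
\end{itemize}
Fact (D) serves only for the necessity of (i)--(iii). The letter $N$ always denotes a convex normal open set.

\section{Neighborhoods from the Lorentzian distance}\label{secmain}

The following lemma holds in every spacetime.

\begin{lemma}\label{key}
Let $x\in U\Subset N$, and suppose that $d_r\ne d_x$ for every $r$ in $S:=\{r\in\p U: r\le_N x\}$. Then there are events $z,y_1,\dots,y_k$ and real numbers $c_1,\dots,c_k$ such that
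\begin{equation}\label{eqW}
x\in W:=\{d^z>0\}\cap\{d^{y_1}<c_1\}\cap\dots\cap\{d^{y_k}<c_k\}\subset U .
\end{equation}
\end{lemma}

\begin{proof}
For $r\in S$ we have $d_r\ge d_x$ and $d_r\neq d_x$, so there are $y\in M$ and $c\in\mathbb R$ with $d^y(x)<c<d^y(r)$. The set $\{d^y>c\}$ is open by (B), and $S$ is compact by (C). Hence there are finitely many pairs $(y_i,c_i)$ with $d^{y_i}(x)<c_i$ and
\[
S\subset P:=\bigcup_i\{d^{y_i}>c_i\}.
\]
No point of the compact set $\p U\setminus P$ precedes $x$ in the closed relation $\le_N$. The same is therefore true with $x$ replaced by any sufficiently close event. Choose such an event $z\in U\cap I^+(x)$. Then $x\in W$.

Suppose that $q\ll z$ and $q\notin U$. A timelike curve from $q$ to $z$ has a last point $r$ on $\p U$. Since $r\le_N z$, we have $r\in P$. Thus $d^{y_i}(q)\ge d^{y_i}(r)>c_i$ for some $i$, and $q\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
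Assume (ii) and (iii). Reversing the time orientation if necessary, we may assume future $d$-distinction. Then Lemma~\ref{key} applies whenever $x\in U\Subset N$. The sets $W$ in \eqref{eqW} are $T$-open, so $T$ contains the manifold topology.

\smallskip
\emph{Step 1: the topologies coincide.} Each chronological diamond lies in a $T$-compact set $K$. The identity map from $(K,T)$ to $K$ with the manifold topology is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. So $K$ is compact, and the two topologies agree on the diamond. The diamonds cover $M$ and are open in both topologies. Therefore $T$ is the manifold topology.

\smallskip
\emph{Step 2: strong causality.} The sets $W$ are now open, and they are arbitrarily small. They are causally convex because each function $d^y$ is non-increasing along causal curves.

\smallskip
\emph{Step 3: the causal relation.} What remains is a classical argument. Let $d_p\ge d_q$, and take $q_n\to q$ with $q_n\gg q$. Then $d(p,q_n)>0$, so there are timelike curves $\gamma_n$ from $p$ to $q_n$. For large $n$ they lie in one chronological diamond, hence in a compact set. Cover this set by finitely many causally convex sets $W_j\Subset N_j$, $1\le j\le l$. Each $\gamma_n$ meets each $W_j$ in a relatively open parameter interval. So $\gamma_n$ can be cut into at most $l$ arcs, each contained in some $W_j$. Along a subsequence, the list of indices $j$ is constant and the endpoints of the arcs converge. By (C), consecutive limit points are causally related, so $p\le q$.

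The time-dual argument shows that $d^p\le d^q$ implies $p\le q$. Together with (A), this proves \eqref{eqJ}. Since the functions $d^y$ are continuous, $J=\{(p,q):d_p\ge d_q\}$ is closed. A causal diamond is thus a closed set contained in a chronological diamond, and so it is compact. Hence $(M,g)$ is globally hyperbolic.

\smallskip
Conversely, let $(M,g)$ be globally hyperbolic. By (D) and the compactness of the causal diamonds, (i) and (ii) hold with the manifold topology. If $d_p=d_q$, then $q\in\overline{I^+(q)}=\overline{I^+(p)}\subset J^+(p)$, and likewise $p\in J^+(q)$. Causality gives $p=q$, which proves (iii).
\end{proof}

\begin{remark}\label{rem}
The proof of sufficiency uses neither the finiteness nor the joint continuity of $d$. Under future $d$-distinction it is enough that the diamonds be relatively $T$-compact and that the functions $d^y\colon M\to[0,\infty]$ be $T$-continuous.
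\end{remark}

\section{Weak $d$-distinction}\label{secweak}

In this section we assume the hypotheses of Theorem~\ref{weak}. By (A), all events on a closed timelike curve would have the same pair $(d_p,d^p)$. So there are no such curves, and $d(x,x)=0$ for every $x$.

We use two more standard facts \cite{minguzzi15,minguzzi19}. Distinct events joined by a causal (timelike) curve in $N$ are joined by a causal (timelike) geodesic in $N$. A causal curve from $a$ to $b$ with $d(a,b)=0$ is, up to parametrization, an unbroken null geodesic.

\subsection{Singular events}

Call an event $x$ \emph{singular} if some neighborhood of $x$ contains no $T$-neighborhood of $x$. We must show that there are no singular events.

\begin{lemma}\label{cluster}
Every convergent sequence $q_n\to p$ has a $T$-cluster point $x$. Any such $x$ satisfies $d_p\le d_x$ and $d^p\le d^x$, and it is singular if $x\ne p$.
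\end{lemma}

\begin{proof}
The sequence eventually lies in a chronological diamond, so it has a $T$-cluster point $x$. For every $y$, $d(x,y)$ is a cluster value of $d(q_n,y)$, hence $d(x,y)\ge d(p,y)$ by (B). The other inequality is dual. If $x\neq p$, some neighborhood of $x$ misses a tail of the sequence, and so it contains no $T$-neighborhood of $x$.
\end{proof}

The next lemma is a metric analog of Penrose's construction of a null geodesic through an event where strong causality fails \cite[Sec.~4]{penrose72}. Compare also the proof of \cite[Thm.~20]{bykov26}.

\begin{lemma}\label{chord}
Let $x$ be singular, and let $p\in U\Subset N$ satisfy $d_p\le d_x$ and $d^p\le d^x$. Then a null geodesic of $N$ passes through $p$, from some $a\in\p U$ to some $b\in\p U$, with
\[
d_a\le d_x,\qquad d^b\le d^x,\qquad d(a,b)=0 .
\]
\end{lemma}

\begin{proof}
We look for $a\in\p U$ with $a\le_N p$ and $d_a\le d_x$.

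Suppose first that $x\notin U$ or $x\not\le_N p$. Take $p_n\to p$ in $U\cap I^+(p)$. Since $d_p\le d_x$, there are timelike curves from $x$ to $p_n$. By (C), for large $n$ they are not contained in $U$. Let $a_n$ be their last points on $\p U$, so that $a_n\le_N p_n$ and $d_{a_n}\le d_x$. By (B) and (C), any limit point $a$ of $(a_n)$ has the required properties.

Suppose instead that $x\in U$ and $x\le_N p$. Choose a neighborhood $U'\Subset U$ of $x$ that contains no $T$-neighborhood of $x$. The conclusion of Lemma~\ref{key} fails for $U'$, so there is $p'\in\p U'$ with $p'\le_N x$ and $d_{p'}=d_x$. By antisymmetry $x\not\le_N p'$. The first case, applied to $p'$, gives $a\in\p U$ with $a\le_N p'\le_N p$ and $d_a\le d_x$.

Dually, there is $b\in\p U$ with $p\le_N b$ and $d^b\le d^x$. Then $d(a,b)\le d(x,b)\le d(x,x)=0$, so $a,p,b$ lie on one null geodesic.
\end{proof}

\subsection{Local estimates for light cones}

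Fix an event $m$ and coordinates centered at $m$ in which $g_m$ is the Minkowski metric. Let $t$ be the time coordinate, with $e:=\p_t$ future-directed. Differences of points and the Euclidean norm $|\cdot|$ refer to these coordinates. Choose $m\in U\Subset N$, with $N$ so small that $e$ is timelike on $N$ and $t$ increases strictly along the causal curves of $N$.

For $p,q\in N$ let $\sigma_p(q):=-\frac12\, g(\exp_p^{-1}q,\exp_p^{-1}q)$. If $\sigma_p(q)>0$, then $p$ and $q$ are chronologically related, in the order given by $t$. By \cite[Thms.~2--5]{minguzzi15}, the function $\sigma_p$ has differential
\begin{equation}\label{gauss}
\D\sigma_p|_q=g_q(\exp_q^{-1}p,\cdot),
\end{equation}
which is locally Lipschitz in $(p,q)$, and the map $q\mapsto\exp_q^{-1}m$ has strong differential $-\mathrm{Id}$ at $m$. Consequently, for all $p,q$ close enough to $m$,
\begin{equation}\label{hess}
\big|\,\D\sigma_m|_q-\D\sigma_m|_p+g_m(q-p,\cdot)\,\big|\le\tfrac12|q-p| .
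\end{equation}
For a smooth metric this just reflects the fact that $\sigma_m$ has Hessian $-g_m$ at $m$.

Consider a null geodesic of $N$ with tangent $\ell$ at $p$. Its \emph{conormal} at $p$ is the covector $\xi:=g(\ell,\cdot)/g(\ell,e)$, so that $\xi(e)=1$. Let $a$ strictly precede $p$ and let $b$ strictly follow $p$ on the geodesic. By \eqref{gauss}, $\D\sigma_a|_p$ is a positive multiple of $\xi$ and $\D\sigma_b|_p$ is a negative one. Since $\sigma_a(p)=\sigma_b(p)=0$, we obtain:
\begin{itemize}
\item[$(*)$] A smooth curve leaving $p$ with velocity $w$ immediately enters $I^+(a)$ if $\xi(w)>0$, and immediately enters $I^-(b)$ if $\xi(w)<0$.
\end{itemize}
We also need to know that cones with vertex on $\p U$ bend by a bounded amount near $m$, while the cone of $m$ bends sharply.

\begin{lemma}\label{local}
There are a closed coordinate ball $B\subset U$ centered at $m$ and a constant $C>0$ with the following properties, for $p,q\in B$.
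\begin{itemize}
\item[(a)] Let $u\in\p U$. If $u\le_N p$ then $t(u)<t(q)$, and if $p\le_N u$ then $t(q)<t(u)$.
\item[(b)] Let $\xi$ be the conormal at $p$ of a null geodesic of $N$ from $a\in\p U$ to $p$. If $\xi(q-p)>C|q-p|^2$, then $a\ll q$.
\item[(c)] Let $\xi$ be the conormal at $p\ne m$ of a null geodesic of $N$ from $m$ to $p$. If $p$ is close enough to $m$, then $\xi(q-p)>5C|q-p|^2$ whenever $\sigma_m(q)>0$ and $t(q)=t(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
If the first claim in (a) failed for arbitrarily small balls, (C) would give $u\in\p U$ with $u\le_N m$ and $t(u)\ge t(m)$, which is impossible. The second claim is dual. Fix $B$ on which (a) and \eqref{hess} hold.

In (b) we have $\D\sigma_a|_p=\lambda\xi$, where $\lambda=\D\sigma_a|_p(e)>0$. The null related pairs $(a,p)\in\p U\times B$ form a compact set, so $\lambda\ge\lambda_0$ for a constant $\lambda_0>0$. Let $\Lambda>0$ be a Lipschitz constant for \eqref{gauss} on $\p U\times B$. Then
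\[
\sigma_a(q)\ge\lambda\,\xi(q-p)-\Lambda|q-p|^2 .
\]
With $C:=\Lambda/\lambda_0$, the hypothesis of (b) gives $\sigma_a(q)>0$. By (a), $a\ll q$.

In (c) let $v:=q-p$, so that $g_m(v,v)=|v|^2$. Integrating \eqref{hess} along the segment from $p$ to $q$ gives
\[
0<\sigma_m(q)\le \D\sigma_m|_p(v)-\tfrac14|v|^2 .
\]
Here $\D\sigma_m|_p=\mu\xi$, where $\mu=\D\sigma_m|_p(e)$ is positive and tends to zero as $p\to m$. The claim holds as soon as $\mu\le 1/(20C)$.
\end{proof}

\subsection{Absence of singular events}

The main point below is that two nearby null geodesics given by Lemma~\ref{chord} cannot each enter the chronological future of the other. This is in the spirit of the non-crossing argument behind Mather's graph theorem \cite{mather91}.

\begin{proposition}\label{nosing}
No event is singular.
\end{proposition}

\begin{proof}
Suppose that $m$ is singular, and take $N,U,B,C$ as above. Lemma~\ref{chord} with $x=p=m$ gives a null geodesic from $a\in\p U$ through $m$ to $b\in\p U$. In view of (A),
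\[
d_a=d_m,\qquad d^b=d^m .
\]
Let $L$ be the maximal extension of this geodesic in $N$. Choose $r\in L$ after $m$, so close to $m$ that the segment of $L$ from $m$ to $r$ lies in the interior of $B$ and Lemma~\ref{local}(c) applies at $r$. Let $\xi$ be the conormal of $L$ at $r$, and let $r'\in L$ lie strictly between $m$ and $r$. By (A),
\begin{equation}\label{pasts}
d^m=d^{r'}=d^r=d^b .
\end{equation}
Weak $d$-distinction now gives $d_{r'}\neq d_m$, so $d(m,y)>d(r',y)$ for some $y$. By (B) there is $z\gg m$ with $d(z,y)>d(r',y)\ge d(r,y)$. In particular,
\begin{equation}\label{eqz}
r'\not\le z,\qquad d_r\not\ge d_z .
\end{equation}

\emph{Step 1: there are events $q_n\to r$ with $q_n\ll z$, $\sigma_m(q_n)>0$ and $t(q_n)=t(r)$.}
Take $a_n\to a$ in $N$ with $a\ll a_n\ll z$ and $t(a_n)<t(m)$. Since $d_a=d_m$, there is a timelike curve from $m$ to $a_n$. It cannot stay in $U$, where $t$ increases. By Lemma~\ref{local}(a), before it first meets $\p U$ it passes through a point $q_n$ with $t(q_n)=t(r)$. We have $\sigma_m(q_n)>0$ and $q_n\ll a_n\ll z$.

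Along a subsequence $q_n\to q\in\overline U$, with $m\le_N q$ and $t(q)=t(r)$. If $a\ll q$, then $a_n\ll q_n\ll a_n$ for large $n$, which is impossible. So $d(a,q)=0$, and hence $q\in L$. As $t$ is injective on $L$, we get $q=r$.

\smallskip
\emph{Step 2: there are events $p_n\to r$ with $d(p_n,z)=0$ and $d_{p_n}\ge d_z$.}
Put $v:=q_n-r\neq0$ and $\kappa:=5C|v|^2$, and join $r$ to $q_n$ by the parabola
\[
\gamma(s):=r+sv-\kappa s(1-s)\,e,\qquad 0\le s\le1 .
\]
These parabolas shrink to $r$ as $n\to\infty$. Take $n$ so large that $\gamma$ lies in $B$ and $\kappa\le|v|$. Then $|\gamma(s)-r|\le 2s|v|$, and for $s>0$
\begin{equation}\label{parab}
\begin{gathered}
\gamma(s)-r=s\dot\gamma(0)+\kappa s^2e,\qquad r-\gamma(s)=-s\dot\gamma(s)+\kappa s^2e,\\
\kappa s^2>C|\gamma(s)-r|^2 .
\end{gathered}
\end{equation}
By Lemma~\ref{local}(c), $\xi(\dot\gamma(0))=\xi(v)-\kappa>0$. So by $(*)$ an initial arc of $\gamma$ lies in $J^+(r')$, which is disjoint from $I^-(z)$ by \eqref{eqz}. On the other hand $\gamma(1)\ll z$. Thus $s_0:=\inf\{s:\gamma(s)\ll z\}$ lies in $(0,1)$, and $p_n:=\gamma(s_0)$ lies in $\p I^-(z)$. In particular $d(p_n,z)=0$. By \eqref{parab} we have $\xi(p_n-r)>C|p_n-r|^2$, so $a\ll p_n$ by Lemma~\ref{local}(b). Since $d_a=d_m$, it follows that $m\ll p_n$.

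Let $x$ be a $T$-cluster point of a sequence in $I^-(z)$ converging to $p_n$. By (A) and $T$-continuity, $d_x\ge d_z$ and $d^x\le d^z$. It remains to show that $x=p_n$.

If $x\ne p_n$, Lemmas~\ref{cluster} and \ref{chord} give a null geodesic from $a'\in\p U$ through $p_n$ to $b'\in\p U$, with $d^{b'}\le d^z$ and $d(a',b')=0$. Let $\xi'$ be its conormal at $p_n$. For $s<s_0$ the point $\gamma(s)$ is not in $I^-(z)$, hence not in $I^-(b')$. Applying $(*)$ to $\gamma$ run backwards gives $\xi'(-\dot\gamma(s_0))\ge0$. Then $\xi'(r-p_n)>C|r-p_n|^2$ by \eqref{parab}, so $a'\ll r$ by Lemma~\ref{local}(b). By \eqref{pasts} this means $a'\ll m$. Thus $a'\ll m\ll p_n\le b'$, which contradicts $d(a',b')=0$.

\smallskip
\emph{Step 3: contradiction.}
Let now $x$ be a $T$-cluster point of $(p_n)$. Then $d(x,z)=0$ and $d_x\ge d_z$, so $x\neq r$ by \eqref{eqz}. Lemmas~\ref{cluster} and \ref{chord} give $d^r\le d^x$ and an event $a''\in\p U$ with $a''\le_N r$ and $d_{a''}\le d_x$. By \eqref{pasts},
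\[
d(a'',b)\le d(x,b)=d(x,r)\le d(x,x)=0 .
\]
Hence $a''$ lies on $L$, before $r$. The segment of $L$ from $m$ to $r$ does not meet $\p U$, so $a''\le m\ll z$. Therefore $d(x,z)\ge d(a'',z)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
By Proposition~\ref{nosing}, $T$ contains the manifold topology. By Step~1 in the proof of Theorem~\ref{main}, the two coincide. In particular, the functions $d_y$ are continuous.

Suppose that $d_p=d_q$, and take $q_n\to q$ with $q_n\gg q$. Then $p\ll q_n$, so $d(y,p)\le d(y,q_n)\to d(y,q)$ for every $y$. Exchanging $p$ and $q$ we get $d^p=d^q$, and hence $p=q$. So the spacetime is future $d$-distinguishing, and it is globally hyperbolic by Remark~\ref{rem}.
\end{proof}

\section{Conclusions}

Under future or past $d$-distinction, every topology that makes the distance continuous contains the manifold topology. This follows from one finite covering argument. Compactness of the diamonds turns the inclusion into an equality, and the neighborhoods produced by the covering are causally convex. With a classical closure argument, this proves the theorem of Bykov and Minguzzi.

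Under weak $d$-distinction we obtained the same inclusion by using also the compactness of the diamonds and the shape of the light cones. The axioms of a Lorentzian metric space therefore need no strengthening in order to single out, among spacetimes, the globally hyperbolic ones with their manifold topology.

\end{document}
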